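\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\E}{\mathbf E}
\newcommand{\pto}{\overset{\rm p}{\to}}
\newcommand{\dto}{\overset{\rm d}{\to}}

\title{Diffusion Approximations for Self-Excited Systems\\ via State Space Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Xu's theorem that the rescaled intensities of nearly critical multivariate marked Hawkes point measures converge to a multi-type continuous-state branching process with immigration. The excitation that past events have yet to release satisfies an exact semimartingale equation, and an elementary Liouville-type inequality shows that it is uniformly close to a multiple of the intensity. No resolvent or Fourier transform is used, and the assumption of bounded resolvents is removed. The original statement omits a condition excluding macroscopic delays and is false without it. We show that this condition is both sufficient and necessary.

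\medskip\noindent
\textit{MSC2020:} Primary 60F17, 60G55; secondary 60J80.

\noindent
\textit{Keywords:} scaling limit, marked Hawkes point measure, continuous-state branching process, state space collapse, Choquet--Deny theorem.
\end{abstract}

\section{Introduction}

This note studies the large-time behavior of a system in which events of $d$ types trigger one another. Let $\cH:=\{1,\dots,d\}$ and $\cD:=\cH\cup\{I\}$, where type $I$ stands for immigration. The type-$j$ events carry marks in a measurable space $\UU$ and form a point measure $N_j(ds,du)$ with intensity $\Lambda_j(s-)\,ds\,\nu_j(du)$. Here $\nu_j$ is a probability law, $\Lambda_I\equiv1$ and
\begin{equation}\label{intensity}
\Lambda_i(t)=\mu_i(t)+\sum_{j\in\cD}\int_0^t\!\int_\UU\phi_i(t-s,u)\,N_j(ds,du),\qquad t\ge0,\ i\in\cH .
\end{equation}
This is the \textit{multivariate marked Hawkes point measure with homogeneous immigration} of Xu \cite{Xu}. The main theorem of that paper, Theorem~3.6, concerns a sequence of such measures whose mean offspring matrices tend to the identity. It asserts that $\Lambda^{(n)}(nt)/n$ converges in the Skorokhod space to a multi-type continuous-state branching process with immigration. The limit theorems in \cite{Xu} for shot noise and Crump--Mode--Jagers processes are built on it.

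For univariate processes without marks, a limit of this kind was obtained by Jaisson and Rosenbaum \cite{JR}; see \cite{EFR} for a multivariate version and \cite{CMR} for a quantitative one. The proof in \cite{Xu} extends their method. It solves (\ref{intensity}) by resolvents, approximates these by exponentials through Fourier estimates, proves tightness of the error terms by interpolation, and applies the theory of infinite-dimensional stochastic integrals in \cite{KP}. This takes eighteen auxiliary statements. Later, Horst and Xu \cite{HX} treated a single critical univariate process through its Fourier--Laplace functional. The general results in \cite{GWZ,SX,Xu2} concern counting measures or integrated intensities, which do not control the paths of the intensity. We know of no other proof of the theorem in its marked, multivariate form.

We do not solve (\ref{intensity}). Instead we follow the \textit{residual excitation} $V_i(t)$, the total amount that the history up to time $t$ will still contribute to $\int_t^\infty\Lambda_i(s)ds$. The proof has three steps.
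\begin{enumerate}
\item By Fubini's theorem, $V_i$ is a semimartingale whose drift and bracket have the form of those in the limit equation. It therefore suffices to show that $V_i\approx\sigma_i\Lambda_i$, where $\sigma_i$ is the mean delay of the self-excitation.
\item By a uniform law of large numbers, $x=\Lambda_i/n$ nearly solves $x=f*x$, where $f$ is the normalized mean self-excitation kernel.
\item A bounded function that nearly solves $x=f*x$ is nearly constant on windows of fixed length. Since $V_i/n$ is approximately a moving average of $x$ with total weight $\sigma_i$, this gives $V_i\approx\sigma_i\Lambda_i$.
\end{enumerate}
The last step is deterministic, so it applies at all times at once. This is why no separate tightness argument is needed.

Each ingredient has a precedent. The process $V_i$ is the Hawkes analogue of the reproductive value behind Nerman's martingale \cite{Nerman}. Proving a diffusion limit for a workload and transferring it by state space collapse is the scheme of Bramson \cite{Bramson} and Williams \cite{Williams}; see also \cite{Gromoll}. In \cite{Xu} a state space collapse is derived from the limit theorem, whereas here the order is reversed. Step~2 is a bracketing argument as in \cite[Section~2.4]{VW}. Step~3 is a stable form of the Choquet--Deny theorem \cite{CD}, obtained by tracking errors in its known proof by squared increments; cf.\ \cite{Raugi,SZ}.

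The statement in \cite{Xu} needs one correction. Its hypotheses allow the excitation to act after a delay of order $n$, and then the conclusion can fail (Example~\ref{counter}). Hypothesis (H3) below, which the proof in \cite{Xu} uses tacitly, excludes this. It is also necessary (Proposition~\ref{necessary}). Thus our theorem covers every sequence of kernels and mark distributions for which the original assertion is true.

\smallskip\noindent
\textbf{\textit{Organization of this paper.}} Section~\ref{prelim} derives the equation for the residual excitation. Section~\ref{limit} states the assumptions and results, and Section~\ref{proofs} proves them. The appendix records the standard tools we use.

\smallskip\noindent
\textbf{\textit{Notation.}} We write $\int_0^t$ for $\int_{(0,t]}$, $\nu(F)$ for $\int F\,d\nu$ and $\Delta y(t)$ for $y(t)-y(t-)$, with $y(0-):=y(0)$. Kernels vanish at negative times, and
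\[
f*y(t):=\int_0^\infty f(s)\,y(t-s)\,ds .
\]
For a kernel $g(t,u)$, the function $g(\cdot,u)$ is denoted by $g(u)$. The total variation on $\R_+$ is $\|\cdot\|_{\rm TV}$, and $\|\cdot\|_{L^{1,\infty}}:=\|\cdot\|_{L^1}+\|\cdot\|_{L^\infty}$. Vectors carry the Euclidean norm. Convergence in probability and in distribution are written $\pto$ and $\dto$. Constants $C$ do not depend on $n$.

\section{Preliminaries}\label{prelim}

We work on a probability space with a filtration $(\mathscr F_t)$ satisfying the usual hypotheses. The $n$-th model consists of point measures $N^{(n)}_j$, $j\in\cD$, on $(0,\infty)\times\UU$, with no two atoms at the same time. Their compensators are $\Lambda^{(n)}_j(s-)\,ds\,\nu_j^{(n)}(du)$, and $\tilde N_j^{(n)}$ denotes the compensated measure. The c\`adl\`ag process $\Lambda^{(n)}$ satisfies (\ref{intensity}) with a non-negative, c\`adl\`ag, $\mathscr F_0$-measurable exogenous term $\mu^{(n)}$. The kernels $\phi_i\ge0$ are measurable and right-continuous in time. The object of study is
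\[
Z_i^{(n)}(t):=\Lambda_i^{(n)}(nt)/n,\qquad t\ge0,\ i\in\cH .
\]
For $i\in\cH$, $j\in\cD$ and $t\ge0$, define
\[
\psi_i(t,u):=\int_t^\infty\phi_i(s,u)\,ds,\qquad m_i(u):=\psi_i(0,u),
\]
\[
\phi^{(n)}_{ij}(t):=\int_\UU\phi_i(t,u)\,\nu_j^{(n)}(du),\qquad
\psi^{(n)}_{ij}(t):=\int_\UU\psi_i(t,u)\,\nu_j^{(n)}(du).
\]
The functions $\mu_i^{(n)}$ and $\phi_{ij}^{(n)}$ are assumed integrable. For $i,j\in\cH$, put
\[
a_i^{(n)}:=\|\phi^{(n)}_{iI}\|_{L^1},\qquad
b_{ij}^{(n)}:=n\big(\|\phi_{ij}^{(n)}\|_{L^1}-\mathbf 1_{\{i=j\}}\big),\qquad
\sigma_i^{(n)}:=\int_0^\infty t\,\phi_{ii}^{(n)}(t)\,dt=\|\psi_{ii}^{(n)}\|_{L^1}.
\]
The residual excitation and an associated $(\mathscr F_{nt})$-local martingale are
\begin{align}
V_i^{(n)}(t)&:=\int_t^\infty\mu_i^{(n)}(s)\,ds+\sum_{j\in\cD}\int_0^t\!\int_\UU\psi_i(t-s,u)\,N^{(n)}_j(ds,du),\label{V}\\
M_i^{(n)}(t)&:=\frac1n\sum_{j\in\cD}\int_0^{nt}\!\int_\UU m_i(u)\,\tilde N_j^{(n)}(ds,du).\notag
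\end{align}

\begin{proposition}[Semimartingale representation]\label{balance}
For $i\in\cH$ and $t\ge0$,
\[
\frac{V_i^{(n)}(nt)-V_i^{(n)}(0)}n=\int_0^t\Big(a_i^{(n)}+\sum_{j\in\cH}b_{ij}^{(n)}Z_j^{(n)}(s)\Big)ds+M_i^{(n)}(t).
\]
\end{proposition}

\begin{proof}
Integrate (\ref{intensity}) over $[0,nt]$ and add (\ref{V}) at time $nt$. Since $\int_0^v\phi_i(s,u)ds+\psi_i(v,u)=m_i(u)$,
\[
\int_0^{nt}\Lambda_i^{(n)}(s)\,ds+V_i^{(n)}(nt)=V_i^{(n)}(0)+\sum_{j\in\cD}\int_0^{nt}\!\int_\UU m_i(u)\,N_j^{(n)}(ds,du).
\]
Now compensate the point measures and divide by $n$.
\end{proof}

\section{Limit theorem for intensity processes}\label{limit}

\subsection{Asymptotic assumptions}

The first four assumptions are those of \cite{Xu}, except that (H2) there also requires the resolvents of $e^{-\beta t/n}\phi_{ii}^{(n)}(t)$ to be uniformly bounded.

\begin{itemize}
\item[(H1)] \textit{There are $\alpha\in(1,2)$ and a function $\Phi$ on $\UU$ such that for all $i\in\cH$, $j\in\cD$ and $u\in\UU$,}
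\[
\int_0^\infty t\,\phi_i(t,u)\,dt+\|\phi_i(u)\|_{\rm TV}\le\Phi(u),\qquad\sup_n\nu_j^{(n)}(\Phi^{2\alpha})<\infty .
\]
\item[(H2)] \textit{There are $\beta\ge0$ and $\bar\phi\ge0$ with $\int_0^\infty t\,\bar\phi(t)dt<\infty$ such that $\phi_{ii}^{(n)}(t)\le e^{\beta t/n}\bar\phi(t)$ for all $i\in\cH$, $n\geq1$ and $t\ge0$.}
\end{itemize}

\begin{condition}\label{Cpar}
There are constants $a_i\ge0$, $b_{ij}\in\R$ and $\sigma_i,c_i>0$ such that for $i,j\in\cH$,
\[
a_i^{(n)}\to a_i,\qquad b_{ij}^{(n)}\to b_{ij},\qquad\sigma_i^{(n)}\to\sigma_i,\qquad\nu_i^{(n)}(m_i^2)\to c_i^2 .
\]
\end{condition}

\begin{condition}\label{Cinit}
For each $i\in\cH$ we have $\sup_n\E\big[\|\mu_i^{(n)}/n\|_{L^{1,\infty}}^{2\alpha}\big]<\infty$, and there are random variables $z_i^{(n)}\ge0$ such that
\[
\gamma_i^{(n)}:=\mu_i^{(n)}/n-z_i^{(n)}\psi_{ii}^{(n)}\qquad\text{satisfies}\qquad\|\gamma_i^{(n)}\|_{L^{1,\infty}}\pto0 .
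\]
\end{condition}

The last assumption says that delays are negligible on the time scale $n$.

\begin{itemize}
\item[(H3)] \textit{For $i,j\in\cH$,} $\displaystyle\int_0^\infty(t\wedge n)\,\phi_{ij}^{(n)}(t)\,dt\to\sigma_i\mathbf 1_{\{i=j\}}$.
\end{itemize}

\begin{remark}
Hypothesis (H3) follows from Condition~\ref{Cpar} whenever all the $\phi_{ij}^{(n)}$, $i,j\in\cH$, lie below one function with a finite first moment, as in the three examples of \cite[Section~3.1.4]{Xu}. It is used without mention in \cite[Section~3.1.2]{Xu}, in passing to the limit in the transforms of the mean kernels.
\end{remark}

\subsection{Weak convergence of rescaled intensities}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and Conditions~\ref{Cpar} and \ref{Cinit}. If $Z^{(n)}(0)\dto Z(0)$, then $Z^{(n)}\dto Z$ in $\mathbf D([0,\infty),\R_+^d)$, where $Z$ is the unique strong solution of
\begin{equation}\label{SDE}
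Z_i(t)=Z_i(0)+\frac1{\sigma_i}\int_0^t\Big(a_i+\sum_{j\in\cH}b_{ij}Z_j(s)\Big)ds+\frac{c_i}{\sigma_i}\int_0^t\sqrt{Z_i(s)}\,dW_i(s),\qquad i\in\cH,
\end{equation}
and $W$ is a standard $d$-dimensional Brownian motion.
\end{theorem}

In \cite{Xu} the last integral is written as $\int_0^t\int_0^{Z_i(s)}W_i(ds,dz)$, with independent Gaussian white noises. The two forms give the same martingale problem, and hence the same limit law.

\subsection{Necessity of (H3)}

\begin{example}\label{counter}
Let $d=2$ and $\mu^{(n)}=0$. Take $\UU=\mathbb N\times\cD$, let $\nu_j^{(n)}$ be the unit mass at $(n,j)$, and choose the kernels so that
\[
\phi_{11}^{(n)}(t)=\phi_{22}^{(n)}(t)=\phi_{2I}^{(n)}(t)=e^{-t},\qquad
\phi_{21}^{(n)}=\phi_{1I}^{(n)}=0,\qquad
\phi_{12}^{(n)}=n^{-1}\mathbf 1_{[n,n+1)} .
\]
The resolvent of $e^{-t}$ is the constant $1$, and every hypothesis of \cite[Theorem~3.6]{Xu} holds. The parameters are $\sigma_i=c_i=a_2=b_{12}=1$, with all others zero. So (\ref{SDE}) gives $\E[Z_1(t)]=t^2/2$. However, $Z_1^{(n)}$ vanishes on $[0,1]$ for every $n$.
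\end{example}

\begin{proposition}\label{necessary}
Assume {\rm(H1)}, {\rm(H2)} and Condition~\ref{Cpar}. Take $\mu_i^{(n)}=n\psi_{ii}^{(n)}$, so that Condition~\ref{Cinit} holds and $Z^{(n)}(0)\to(1,\dots,1)$. If the conclusion of Theorem~\ref{main} holds, then so does {\rm(H3)}.
\end{proposition}

\section{Proofs}\label{proofs}

We drop the superscript $(n)$ from $N$, $\Lambda$, $V$, $\mu$, $\nu$, $z$, $\gamma$, $\phi_{ij}$ and $\psi_{ij}$. Fix $r,T>0$, on which constants may depend, and let
\[
\tau_n:=T\wedge\inf\big\{t\ge0:|Z^{(n)}(t)|\vee|Z^{(n)}(t-)|\ge r\big\},\qquad\theta_n:=n\tau_n .
\]
The only a priori bound on the intensity that we need is
\begin{equation}\label{stop}
\Lambda_j(s)\le Cn\qquad\text{for }s<\theta_n,\ j\in\cD .
\end{equation}
By (H1), $\phi_i(u)$ vanishes at infinity, so $\|\phi_i(u)\|_{L^\infty}\le\|\phi_i(u)\|_{\rm TV}$. Splitting its integral at $t=1$ then gives $m_i\le\Phi$. Hence, for both $g=\phi_i$ and $g=\psi_i$,
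\begin{equation}\label{gbound}
\|g(u)\|_{L^1}\vee\|g(u)\|_{L^\infty}\le\Phi(u),\qquad\text{and $g(u)$ has variation at most $2\Phi(u)$ on $\R$.}
\end{equation}

\subsection{Proof for Theorem~\ref{main}}

Let $\varepsilon_i^{(n)}(t):=\sigma_iZ_i^{(n)}(t)-V_i(nt)/n$. We first reduce the theorem to two claims, for each $i\in\cH$:
\begin{itemize}
\item[(a)] $\sup_{t\le\tau_n}|\varepsilon_i^{(n)}(t)|\pto0$; see Section~\ref{collapse}.
\item[(b)] $\E\big[\sup_{t\le\tau_n}\big(|\Delta Z_i^{(n)}(t)|^2+|\Delta M_i^{(n)}(t)|^2\big)\big]\to0$; see Section~\ref{jumps}.
\end{itemize}
We apply Theorem~\ref{EK} to $Z^{(n)}$ with the coefficients of (\ref{SDE}). Its condition (i) is claim (b). By Proposition~\ref{balance}, $Z_i^{(n)}=Z_i^{(n)}(0)+B_i^{(n)}+M_i^{(n)}/\sigma_i$ with
\[
\sigma_iB_i^{(n)}(t)=\int_0^t\Big(a_i^{(n)}+\sum_{j\in\cH}b_{ij}^{(n)}Z_j^{(n)}(s)\Big)ds+\varepsilon_i^{(n)}(t)-\varepsilon_i^{(n)}(0).
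\]
Since $|Z^{(n)}|<r$ on $[0,\tau_n)$, condition (ii) follows from claim (a) and Condition~\ref{Cpar}. Next,
\[
\big\langle M_i^{(n)},M_k^{(n)}\big\rangle_t=\sum_{j\in\cH}\nu_j(m_im_k)\int_0^tZ_j^{(n)}(s)\,ds+\frac tn\,\nu_I(m_im_k).
\]
In particular $M^{(n)}(\cdot\wedge\tau_n)$ is square integrable, and so is $Z^{(n)}(0)$ by Condition~\ref{Cinit}. For $j\in\cH\setminus\{i\}$ and any $K>0$,
\[
\nu_j(m_i^2)\le K\|\phi_{ij}\|_{L^1}+K^{2-2\alpha}\nu_j(\Phi^{2\alpha}),
\]
so $\nu_j(m_i^2)\to0$. By the Cauchy--Schwarz inequality, $\nu_j(m_im_k)\to c_i^2\mathbf 1_{\{i=j=k\}}$ for $i,j,k\in\cH$, which gives condition (iii). It remains to prove the two claims.

\subsubsection{A uniform law of large numbers}

For $j\in\cD$ and a function $w$ on $\R\times\UU$, write
\[
G_j[w](t):=\frac1n\int_0^{\theta_n}\!\int_\UU w(t-s,u)\,\tilde N_j(ds,du).
\]

\begin{lemma}\label{LLN}
For $g=\phi_i$ and $g=\psi_i$, we have $\E\big[\sup_{0\le t\le nT}|G_j[g](t)|^{2\alpha}\big]\to0$.
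\end{lemma}

\begin{proof}
If $\|w(u)\|_{L^1(\R)}\vee\|w(u)\|_{L^\infty(\R)}\le2\Phi(u)$, then $\int_\R|w(s,u)|^pds\le(2\Phi(u))^p$ for $p\ge1$. So (\ref{BDG}), (\ref{stop}) and (H1) give, for each fixed $t$,
\begin{equation}\label{point}
\E\big[|G_j[w](t)|^{2\alpha}\big]\le Cn^{-2\alpha}(n^\alpha+n)\le Cn^{-\alpha}.
\end{equation}
Fix $h\in(0,1]$ and let $w(t,u)$ be the variation of $g(u)$ on $[t,t+h]$. By (\ref{gbound}) and Fubini's theorem, $w(t,u)\le2\Phi(u)$ and $\int_\R w(t,u)dt\le2h\Phi(u)$. Thus (\ref{point}) applies to both $g$ and $w$.

For $t\in[kh,(k+1)h]$ we have $|g(t-s,u)-g(kh-s,u)|\le w(kh-s,u)$. Integrating this against the sum of $N_j$ and its compensator gives
\begin{align*}
|G_j[g](t)-G_j[g](kh)|&\le G_j[w](kh)+\frac2n\int_0^{\theta_n}\!\int_\UU w(kh-s,u)\,\nu_j(du)\,\Lambda_j(s)\,ds\\
&\le G_j[w](kh)+Ch .
\end{align*}
Summing (\ref{point}) over the grid points $kh\in[0,nT]$, we obtain
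\[
\E\Big[\sup_{0\le t\le nT}|G_j[g](t)|^{2\alpha}\Big]\le C(1+nT/h)\,n^{-\alpha}+Ch^{2\alpha},
\]
with $C$ independent of $h$. Since $\alpha>1$, it suffices to let $n\to\infty$ and then $h\to0$.
\end{proof}

\subsubsection{A Liouville-type inequality}

\begin{lemma}\label{flat}
Let $f$ be a probability density that vanishes on $(-\infty,0)$ and has variation at most $A$ on $\R$. If a Borel function $x:(-\infty,\theta]\to[0,\rho]$ satisfies $|x-f*x|\le\eta$, then
\[
|x(t)-x(t-s)|\le7(1+As)\,\rho^{3/4}\eta^{1/4},\qquad t\le\theta,\ s\ge0 .
\]
\end{lemma}

\begin{proof}
By scaling we may assume $\rho=1$, and then that $0<\eta\le1$. Write $Py:=f*y$ for bounded Borel functions $y$ on $(-\infty,\theta]$, and put
\[
q(t):=\int_0^\infty f(s)\big(x(t-s)-x(t)\big)^2ds .
\]
Expanding the square gives
\[
q=P(x^2)-x^2+2x(x-Px)\le P(x^2)-x^2+2\eta .
\]
For fixed $s\ge0$, the increment $y:=x(\cdot-s)-x$ satisfies $|y|\le1$ and $|y-Py|\le2\eta$. Hence $|y-P^ky|\le2k\eta$, and by Jensen's inequality
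\[
y^2\le(P^ky)^2+4k\eta\le P^k(y^2)+4k\eta .
\]
Integrating against $f(s)ds$, we find
\[
q\le P^kq+4k\eta\le P^{k+1}(x^2)-P^k(x^2)+(4k+2)\eta .
\]
Average this over $k=0,\dots,\ell-1$ with $\ell:=\lceil\eta^{-1/2}\rceil$. The sum telescopes, and so $q\le1/\ell+2\ell\eta\le5\sqrt\eta$.

Now let $0\le h\le1/A$. Since $\|f-f(\cdot-h)\|_{L^1}\le Ah\le1$, the function $s\mapsto f(s)\wedge f(s-h)$ has integral at least $1/2$. Integrating
\[
\big(x(t)-x(t-h)\big)^2\le2\big(x(t-s)-x(t)\big)^2+2\big(x(t-s)-x(t-h)\big)^2
\]
against it yields $(x(t)-x(t-h))^2\le4q(t)+4q(t-h)\le40\sqrt\eta$. Finally, an interval of length $s$ splits into at most $1+As$ intervals of length at most $1/A$.
\end{proof}

\subsubsection{State space collapse}\label{collapse}

We prove claim (a). Fix $i\in\cH$ and give the intensity a constant past:
\[
x(t):=\Lambda_i(t)/n\quad\text{for }0\le t\le\theta_n,\qquad x(t):=z_i\quad\text{for }t<0 .
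\]
For $t\in[0,\theta_n]$, this past contributes $z_i\psi_{ii}(t)$ to $\phi_{ii}*x(t)$ and $z_i\int_t^\infty\psi_{ii}(s)ds$ to $\psi_{ii}*x(t)$. Compensating the point measures in (\ref{intensity}) and (\ref{V}) therefore gives
\begin{align}
x(t)-\phi_{ii}*x(t)&=\gamma_i(t)+\sum_{j\in\cD\setminus\{i\}}\int_0^t\phi_{ij}(t-s)\frac{\Lambda_j(s)}n\,ds+\sum_{j\in\cD}G_j[\phi_i](t),\label{eq1}\\
\frac{V_i(t)}n-\psi_{ii}*x(t)&=\int_t^\infty\!\gamma_i(s)\,ds+\sum_{j\in\cD\setminus\{i\}}\int_0^t\psi_{ij}(t-s)\frac{\Lambda_j(s)}n\,ds+\sum_{j\in\cD}G_j[\psi_i](t).\label{eq2}
\end{align}
\textit{Both right-hand sides tend to $0$ in probability, uniformly on $[0,\theta_n]$.} For the first terms this is Condition~\ref{Cinit}, and for the last sums it is Lemma~\ref{LLN}. In the middle sums, the terms with $j=I$ are at most $\nu_I(\Phi)/n$. Those with $j\in\cH\setminus\{i\}$ are at most
\[
r\|\phi_{ij}\|_{L^1}\qquad\text{and}\qquad r\int_0^{nT}\psi_{ij}(s)\,ds\le r(T\vee1)\int_0^\infty(s\wedge n)\,\phi_{ij}(s)\,ds
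\]
respectively. These vanish by Condition~\ref{Cpar} and (H3).

We next check the hypotheses of Lemma~\ref{flat}. The variables $z_i$ are tight, because $z_i\|\phi_{ii}\|_{L^1}=Z_i^{(n)}(0)-\gamma_i(0)$. We have $x\le r\vee z_i$ on $(-\infty,\theta_n)$, and (\ref{eq1}) then controls the remaining value $x(\theta_n)$. So $\rho_n:=\sup_{t\le\theta_n}x(t)$ is tight. For large $n$ put $f:=\phi_{ii}/\|\phi_{ii}\|_{L^1}$. By (\ref{gbound}), its variation is at most a constant $A$ independent of $n$. The function $x-f*x$ vanishes on $(-\infty,0)$, and $|\phi_{ii}*x-f*x|\le\rho_n|b_{ii}^{(n)}|/n$. Hence, by (\ref{eq1}),
\[
\eta_n:=\sup_{t\le\theta_n}|x(t)-f*x(t)|\pto0 .
\]

Apply Lemma~\ref{flat} to each path. Since $\|\psi_{ii}\|_{L^1}=\sigma_i^{(n)}$, we get for every $L>0$
\begin{equation}\label{average}
\sup_{t\le\theta_n}\big|\psi_{ii}*x(t)-\sigma_i^{(n)}x(t)\big|\le7\sigma_i^{(n)}(1+AL)\,\rho_n^{3/4}\eta_n^{1/4}+\rho_n\int_L^\infty\psi_{ii}(s)\,ds .
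\end{equation}
To bound the tail, use (H2) for $s\le2n$ and the inequality $s\le2(s-s\wedge n)$ for $s>2n$:
\[
\int_L^\infty\psi_{ii}(s)\,ds\le\int_L^\infty s\,\phi_{ii}(s)\,ds\le e^{2\beta}\int_L^\infty s\,\bar\phi(s)\,ds+2\Big(\sigma_i^{(n)}-\int_0^\infty(s\wedge n)\,\phi_{ii}(s)\,ds\Big).
\]
The last term tends to $0$ by (H3). Letting $n\to\infty$ and then $L\to\infty$ shows that the left side of (\ref{average}) tends to $0$ in probability. Together with (\ref{eq2}) and $|\sigma_i^{(n)}-\sigma_i|\rho_n\pto0$, this proves claim (a).

\subsubsection{Negligible jumps}\label{jumps}

We prove claim (b). By (\ref{stop}) and (H1),
\[
\E\Big[\sum_{t\le\tau_n}|\Delta M_i^{(n)}(t)|^{2\alpha}\Big]=n^{-2\alpha}\sum_{j\in\cD}\nu_j(m_i^{2\alpha})\,\E\Big[\int_0^{\theta_n}\Lambda_j(s)\,ds\Big]\le Cn^{2-2\alpha}\to0 .
\]
The convolutions in (\ref{eq1}) are continuous, and $\Delta\gamma_i=\Delta\mu_i/n$ on $(0,\infty)$. Therefore
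\[
\sup_{t\le\tau_n}|\Delta Z_i^{(n)}(t)|\le2\big(\|\gamma_i\|_{L^\infty}\wedge\|\mu_i/n\|_{L^\infty}\big)+2\sum_{j\in\cD}\sup_{0\le t\le nT}|G_j[\phi_i](t)| .
\]
By Condition~\ref{Cinit}, the first term tends to $0$ in probability and is bounded in $L^{2\alpha}$, so it tends to $0$ in $L^2$. The second does so by Lemma~\ref{LLN}. This proves claim (b), and with it Theorem~\ref{main}. \qed

\subsection{Proof for Proposition~\ref{necessary}}

For $i,j\in\cH$ let $k_{ij}^{(n)}(s):=n\psi_{ij}(ns)$, $s\geq0$. These functions are non-increasing, their integrals are bounded by (H1), and the integral in (H3) equals $\int_0^1k_{ij}^{(n)}(s)ds$. For $i\ne j$ we have $k_{ij}^{(n)}\le b_{ij}^{(n)}$. For $0<s<L$, hypothesis (H2) gives
\[
k_{ii}^{(n)}(s)\le\frac{e^{\beta L}}s\int_{ns}^\infty t\,\bar\phi(t)\,dt+\frac{\sigma_i^{(n)}}L,
\]
so $k_{ii}^{(n)}(s)\to0$ for each $s>0$. By Helly's theorem, every subsequence has a further one along which $k_{ii}^{(n)}(s)ds\to\sigma_i'\delta_0$ weakly on each interval $[0,T]$, and $k_{ij}^{(n)}\to k_{ij}$ boundedly and pointwise for $i\ne j$. We must show that $\sigma_i'=\sigma_i$ and that $k_{ij}=0$ on $(0,\infty)$.

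Proposition~\ref{balance}, Lemma~\ref{LLN} and the identity (\ref{eq2}) do not rely on (H3). With $z_i=1$ and $\gamma_i=0$, they give
\begin{align*}
M_i^{(n)}(\tau_n)={}&\int_0^{\tau_n}k_{ii}^{(n)}(s)\big(Z_i^{(n)}(\tau_n-s)-1\big)ds+\sum_{j\in\cH\setminus\{i\}}\int_0^{\tau_n}k_{ij}^{(n)}(s)Z_j^{(n)}(\tau_n-s)\,ds\\
&-\int_0^{\tau_n}\Big(a_i+\sum_{j\in\cH}b_{ij}Z_j^{(n)}(s)\Big)ds+o_{\mathbf P}(1).
\end{align*}
Define $\tau$ from $Z$ as $\tau_n$ was defined from $Z^{(n)}$. Choose $r>\sqrt d$ such that the hitting time of level $r$ is almost surely continuous at the path $Z$; only countably many $r$ are excluded \cite[Sections~VI.2--VI.3]{JS}. Then $(Z^{(n)},\tau_n)\dto(Z,\tau)$ with $Z$ continuous and $\tau>0$. Hence $M_i^{(n)}(\tau_n)$ converges in distribution along the subsequence to
\[
Y:=\sigma_i'\big(Z_i(\tau)-1\big)-\int_0^\tau\Big(a_i+\sum_{j\in\cH}b_{ij}Z_j(s)\Big)ds+R,
\]
where
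\[
R:=\sum_{j\in\cH\setminus\{i\}}\int_0^\tau k_{ij}(s)Z_j(\tau-s)\,ds\ge0 .
\]
By (\ref{BDG}), the variables $M_i^{(n)}(\tau_n)$ are bounded in $L^{2\alpha}$, so their first two moments converge. The bracket computed above, again without (H3), yields
\[
\E[Y]=0\qquad\text{and}\qquad\E[Y^2]=c_i^2\,\E\Big[\int_0^\tau Z_i(s)\,ds\Big].
\]
On the other hand, by (\ref{SDE}), $Y$ differs from $(\sigma_i'c_i/\sigma_i)\int_0^\tau\sqrt{Z_i}\,dW_i$ by at most $CT$, with $C$ independent of $T$. Since $\E[\int_0^\tau Z_i(s)ds]\sim T$ as $T\to0$, comparing second moments gives $\sigma_i'=\sigma_i$.

It follows that $Y=c_i\int_0^\tau\sqrt{Z_i}\,dW_i+R$, so $\E[R]=0$. For small $T$, with positive probability $\tau=T$ and every $Z_j$ is positive on $[0,T]$. Thus $k_{ij}=0$ almost everywhere on $[0,T]$, and by monotonicity on all of $(0,\infty)$. \qed

\appendix
\section{Standard tools}

\textit{A moment inequality.} Let $N$ be one of the point measures above, restricted to $(0,\theta_n]\times\UU$, and let $\hat N$ be its compensator. For $\alpha\in(1,2)$ and predictable $F$ with $\E[\int F^2d\hat N]<\infty$,
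\begin{equation}\label{BDG}
\E\Big[\Big|\int F\,d\tilde N\Big|^{2\alpha}\Big]\le C_\alpha\,\E\Big[\Big(\int F^2\,d\hat N\Big)^\alpha+\int|F|^{2\alpha}\,d\hat N\Big].
\end{equation}
Indeed, the Burkholder--Davis--Gundy inequality bounds the left side by a multiple of $\E[(\int F^2d\hat N)^\alpha]+\E[|\int F^2d\tilde N|^\alpha]$. A second application bounds the last term by a multiple of $\E[(\int F^4dN)^{\alpha/2}]$. This is at most $\E[\int|F|^{2\alpha}dN]=\E[\int|F|^{2\alpha}d\hat N]$, because $\alpha/2\le1$.

\medskip\noindent
\textit{The diffusion approximation theorem.} The following is a special case of Theorem~4.1 in \cite[Chapter~7]{EK}. It does not require $X_n$ to be Markov or $B_n$ to have finite variation.

\begin{theorem}\label{EK}
Let $\mathsf b$ be a continuous vector field and $\mathsf a$ a continuous field of symmetric non-negative definite matrices on $\R^d$. Suppose that the martingale problem for $\frac12\sum\mathsf a_{ik}\partial_i\partial_k+\sum\mathsf b_i\partial_i$ is well posed. Let $X_n=X_n(0)+B_n+M_n$ be adapted c\`adl\`ag processes, where $X_n(0)\in L^2$ and $M_n$ is a locally square integrable martingale that starts at $0$ and has continuous bracket matrix $\langle M_n\rangle$. For $r,T>0$ put $\tau_n:=T\wedge\inf\{t:|X_n(t)|\vee|X_n(t-)|\ge r\}$. Suppose that, for all $r$ and $T$, the martingale $M_n(\cdot\wedge\tau_n)$ is square integrable and
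\begin{itemize}
\item[\rm(i)] $\E\big[\sup_{t\le\tau_n}\big(|\Delta X_n(t)|^2+|\Delta M_n(t)|^2\big)\big]\to0$;
\item[\rm(ii)] $\sup_{t\le\tau_n}\big|B_n(t)-\int_0^t\mathsf b(X_n(s))ds\big|\pto0$;
\item[\rm(iii)] $\sup_{t\le\tau_n}\big|\langle M_n\rangle_t-\int_0^t\mathsf a(X_n(s))ds\big|\pto0$.
\end{itemize}
If $X_n(0)$ converges in distribution, then $X_n$ converges in distribution in $\mathbf D([0,\infty),\R^d)$ to the solution of the martingale problem with the limiting initial law.
\end{theorem}

\noindent
\textit{Well-posedness of (\ref{SDE}).} Extend the equation to $\R^d$ by writing $\sqrt{Z_i^+}$ for $\sqrt{Z_i}$. The coefficients are continuous with linear growth, so weak solutions exist. The drift is Lipschitz, and the diffusion matrix is diagonal with its $i$-th entry a $1/2$-H\"older function of the $i$-th coordinate. By Yamada and Watanabe \cite{YW}, pathwise uniqueness holds, the solution is strong, and the martingale problem is well posed. In Theorem~\ref{main} the solution stays in $\R_+^d$, being a weak limit of non-negative processes.

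\end{document}
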